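# On Solutions of KdV Equations Concentrated on Sets of Finite Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an uncertainty inequality of Amrein–Berthier–Nazarov type for the Korteweg–de Vries equation and its generalizations with entire nonlinearity. It holds for arbitrarily large $H^3$ solutions, with an explicit dependence on the measures of the exceptional sets. In particular, a nonzero solution cannot be supported on sets of finite measure at two different times.

## 1. Formulation of the Main Result

**1.1.** By a theorem of Benedicks [Be], a nonzero function and its Fourier transform cannot both vanish outside sets of finite measure. Amrein and Berthier [AB] proved the corresponding $L^2$ inequality. Nazarov [N] showed that its constant can be bounded in terms of the two measures alone; see [J] for several variables. These results can be read as statements about a free Schrödinger wave at two different times [WWZ]. Whether such principles survive for other dispersive equations, in particular nonlinear ones, is a natural question, raised for instance in the introduction of [DF].

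The papers [HS] and [DF] treat linear Schrödinger equations with potentials. The results of [DF] cover compact exceptional sets and, under a symmetry assumption on the operator, sets of finite measure.

The papers [WLH] and [BC] contain two-time inequalities for nonlinear Schrödinger and Hartree equations. The linear KdV equation is studied in [LW].

For the KdV equation itself, Zhang [Z] used inverse scattering to show that a solution vanishing on the same half-line at two times is zero. Bourgain [Bo] treated solutions of more general equations that have compact support during a time interval. The half-line theorem was extended to generalized KdV equations in [KPV2]. In [EKPV] vanishing was replaced by decay faster than $e^{-ax^{3/2}}$, for every $a$, as $x\to+\infty$.

These two-time theorems for the nonlinear equation require vanishing or rapid decay at infinity. A set of finite measure, however, may be dense, and a function supported on it need not decay rapidly. As far as we know, even the analog of Benedicks' theorem was open for KdV. We prove it here, together with the analog of Nazarov's inequality.

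**1.2.** We write $\|f\|$ for the norm in $L^2(\mathbb R)$. For a measurable $E\subset\mathbb R$, its measure is $|E|$, its complement is $E^c$, and $\|f\|_E:=\|f\|_{L^2(E)}$.

Let $G$ be an entire function that is real on $\mathbb R$. We consider the equation
$$\partial_tu+\partial_x^3u+\partial_xG(u)=0,\qquad (t,x)\in[0,T]\times\mathbb R. \tag{1.1}$$
The choice $G(u)=3u^2$ gives KdV, and $G(u)=\pm u^m$ gives the modified and generalized KdV equations. A *solution* is a real function $u\in C([0,T];H^3(\mathbb R))$ satisfying (1.1). Such a function belongs to $C^1([0,T];L^2)$, and $\|u(t)\|$ does not depend on $t$.

**1.3.** The main result is the following.

**Theorem 1.1.** *For all $G$ as above and $T,R>0$ there is $C=C(G,T,R)$ with the following property. Let $u$ be a solution with $\sup_t\|u(t)\|_{H^3}\le R$, let $A\ge1$, and let $S,\Sigma\subset\mathbb R$ be measurable sets of measure at most $A$. Then*
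$$\|u(0)\|\le \exp\big(e^{CA^3}\big)\big(\|u(0)\|_{S^c}+\|u(T)\|_{\Sigma^c}\big). \tag{1.2}$$
*Moreover, if*
$$\|u(0)\|_{S^c}+\|u(T)\|_{\Sigma^c}\le\varepsilon,\qquad 0<\varepsilon\le1, \tag{1.3}$$
*then*
$$\|u(0)\|\le CA^{3/2}\varepsilon^{\gamma},\qquad \gamma:=e^{-CA^3}. \tag{1.4}$$

**Remark 1.2.** (A) None of $T,R,A$ has to be small. For KdV, the conservation laws bound $R$ in terms of $\|u(0)\|_{H^3}$.

(B) We do not claim that the double exponential in (1.2) is optimal. Example 2.4 shows that at least one exponential is necessary.

The proof rests on an estimate for high order finite differences of $u$. It allows us to apply the Remez inequality on short intervals and to remove the fine structure of $S$ and $\Sigma$ scale by scale.

Two ideas come from earlier work. The use of translates and local Remez type inequalities to enlarge a set where a function is small goes back to Nazarov's spreading lemma [N], [NNS]. The principle that control of high frequencies forces solutions of analytic equations to be analytic appears, for analyticity in time, in [HR] and [LL].

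Section 2 contains corollaries and an example, and Section 3 collects the tools. The theorem is proved in Sections 4–6.

## 2. Applications and Examples

**2.1.** The first consequence is a nonlinear Benedicks theorem.

**Corollary 2.1.** *For a nonzero solution of (1.1), the set $\{x:u(t,x)\ne0\}$ has finite measure for at most one value of $t$.*

The second is a restriction on decay that ignores where the solution is located. Let $u_t^*$ be the decreasing rearrangement of $|u(t)|$ on $(0,\infty)$.

**Corollary 2.2.** *If $\beta>3$ and $u_0^*(s)+u_T^*(s)=O\big(\exp(-e^{s^\beta})\big)$ as $s\to\infty$, then $u\equiv0$.*

We also obtain an inequality with observation in space-time.

**Corollary 2.3.** *Let $E\subset[0,T]\times\mathbb R$ have planar measure at most $A$, where $A\ge1$. Then every solution with $\sup_t\|u(t)\|_{H^3}\le R$ satisfies*
$$\|u(0)\|^2\le\exp\big(e^{CA^3}\big)\iint_{([0,T]\times\mathbb R)\setminus E}u^2\,dx\,dt,\qquad C=C(G,T,R).$$

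**2.2. Example 2.4.** For $G(u)=3u^2$ consider the soliton
$$u(t,x)=2\kappa^2\operatorname{sech}^2\big(\kappa(x-4\kappa^2t)\big),\qquad\kappa>0.$$
Take $S=[-A/2,A/2]$ and $\Sigma=S+4\kappa^2T$. Then
$$\|u(0)\|_{S^c}+\|u(T)\|_{\Sigma^c}\le Ce^{-\kappa A}\|u(0)\|$$
with an absolute constant $C$. So the best constant in (1.2) grows at least exponentially in $A$. Letting $\kappa\to\infty$ shows that it cannot be independent of $R$.

## 3. Auxiliary Results

From now on $C,c$ are positive constants that depend at most on $G,T,R$ and may change from line to line. We set $\tau_hf(x):=f(x+h)$ and $\Delta_h:=\tau_h-I$. The Fourier projection onto $|\xi|\le\lambda$ is denoted by $P_\lambda$.

**3.1.** The Remez inequality [R] states that
$$\sup_I|p|\le(4|I|/|E|)^{d}\sup_E|p|$$
for a polynomial $p$ of degree at most $d$, an interval $I$, and a set $E\subset I$ of positive measure. We have $|p|^2\le2\|p\|_E^2/|E|$ on at least half of $E$. Hence
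$$\|p\|_I\le(8/\theta)^n\|p\|_E\qquad\text{if }\deg p<n,\ \ |E|\ge\theta|I|. \tag{3.1}$$

**Lemma 3.1.** *Let $f\in L^2(\mathbb R)$ be real, $n\ge1$, $h_0>0$, and $\omega:=\sup_{0<h\le h_0}\|\Delta_h^nf\|$. Then*
$$\|f-P_{\pi/h_0}f\|\le\omega. \tag{3.2}$$
*Let $U$ be a union of nonoverlapping intervals $I$ of length $nh_0$, and suppose that $|E\cap I|\ge\theta|I|>0$ for each of them. Then*
$$\|f\|_U\le(100/\theta)^n\big(\|f\|_E+\omega\big). \tag{3.3}$$

**Proof.** If $|\xi|h_0>\pi$, the mean of $|e^{i\xi h}-1|^2$ over $0<h\le h_0$ equals $2-2\sin(\xi h_0)/(\xi h_0)\ge1$. By Jensen's inequality the mean of $|e^{i\xi h}-1|^{2n}$ is also at least $1$. Plancherel's theorem gives (3.2).

If $|\xi|h_0\le\pi$, then $|e^{i\xi h_0}-1|\ge2|\xi|h_0/\pi$. Thus $f_1:=P_{\pi/h_0}f$ satisfies $\|f_1^{(n)}\|\le(\pi/(2h_0))^n\omega$. On each $I$ let $p$ be the Taylor polynomial of $f_1$ of degree $n-1$ at the left endpoint. The integral form of the remainder and Young's inequality give
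$$\|f_1-p\|_I\le\frac{|I|^n}{n!}\|f_1^{(n)}\|_I.$$
Consequently,
$$\|f-p\|_U\le\big(1+(\pi e/2)^n\big)\omega\le6^n\omega.$$
Applying (3.1) on each $I$ and summing squares, we get $\|p\|_U\le(8/\theta)^n(\|f\|_E+6^n\omega)$. These two bounds imply (3.3). $\square$

**3.2.** Let $W(t):=e^{-t\partial_x^3}$ be the Airy group.

**Lemma 3.2.** *Let $B\ge1$ and $|S|,|\Sigma|\le B$. Set $N:=C_TB^2$ with a sufficiently large $C_T\ge1$. Then for all $f\in L^2$*
$$\|f\|\le2\big(\|f\|_{S^c}+\|W(T)f\|_{\Sigma^c}+\|P_Nf\|\big).$$

**Proof.** For $|\xi|\ge N$, the second derivative of the phase $x\xi+T\xi^3$ has modulus at least $6TN$. By van der Corput's lemma, the kernel of $W(T)(P_{N'}-P_N)$ is bounded by $C(TN)^{-1/2}$ for all $N'>N$. Estimating the Hilbert–Schmidt norm and letting $N'\to\infty$, we obtain
$$\|1_\Sigma W(T)(I-P_N)1_S\|_{L^2\to L^2}\le CB(TN)^{-1/2}\le\tfrac12.$$
Now use $\|f\|\le\|W(T)f\|_{\Sigma^c}+\|W(T)f\|_\Sigma$, and in the last term write
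$$f=P_Nf+(I-P_N)1_Sf+(I-P_N)1_{S^c}f.\qquad\square$$

**3.3.** All time norms below are taken over $[0,T]$. We set
$$\|v\|_Y:=\sup_t\|v(t)\|_{H^2}+\|\partial_x^3v\|_{L_x^\infty L_t^2}+\|v\|_{L_x^2L_t^\infty},$$
$$[v]:=\sup_t\|v(t)\|_{H^1},\qquad\|F\|_Z:=\|F\|_{L_t^2H_x^2},\qquad \mathcal DF(t):=\int_0^tW(t-s)F(s)\,ds.$$
These norms are invariant under translations in $x$.

We use the smoothing and maximal estimates of [KPV1]:
$$\|\partial_xW(t)f\|_{L_x^\infty L_t^2}\le C\|f\|,\qquad\|W(t)f\|_{L_x^2L_t^\infty}\le C\|f\|_{H^1}.$$
Together with Minkowski's inequality, they imply
$$\|W(t)f\|_Y\le C\|f\|_{H^2},\qquad\|\mathcal DF\|_Y\le C\|F\|_{L_t^1H_x^2}\le C\|F\|_Z. \tag{3.4}$$
The dual form of the smoothing estimate is
$$\Big\|\partial_x\int_0^{t}W(-s)F(s)\,ds\Big\|\le C\|F\|_{L_x^1L_t^2},\qquad0\le t\le T. \tag{3.5}$$

Let $\mathcal L:=\partial_t+\partial_x^3$, and let $\mathcal X$ be the space of $v\in C([0,T];H^3)$ with $\mathcal Lv\in C([0,T];H^2)$. Every $v\in\mathcal X$ equals $W(t)v(0)+\mathcal D\mathcal Lv$, so $\|v\|_Y<\infty$. A solution $u$ as in Theorem 1.1 belongs to $\mathcal X$, and $\|u\|_Y\le C$.

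**Lemma 3.3.** *For $m\ge2$ and $v_1,\dots,v_m\in\mathcal X$,*
$$\|\partial_x(v_1\cdots v_m)\|_Z\le C^m\|v_1\|_Y\cdots\|v_m\|_Y.$$

**Proof.** The first three derivatives of the product consist of at most $3m^3$ terms, which we estimate in $L^2_{t,x}$.

If a term contains a third derivative, we put that factor in $L_x^\infty L_t^2$, another factor in $L_x^2L_t^\infty$, and the rest in $L^\infty_{t,x}$. Otherwise we put a factor with the most derivatives in $L_t^\infty L_x^2$. The remaining factors carry at most one derivative each, so they are bounded by the Sobolev embedding. $\square$

**Lemma 3.4.** *Suppose that $F$ vanishes for $x$ outside a closed set of measure at most $M$, where $M\ge1$. Then for each integer $\nu\ge1$*
$$\|\mathcal DF\|_Y\le C\nu M^{1/2}\|F\|_{L^2_{t,x}}^{1/2}\|F\|_Z^{1/2}+C\nu^{-1/2}\|F\|_Z.$$

**Proof.** Divide $[0,T]$ into $\nu$ equal intervals $J_j$ with left endpoints $t_j$. For $t\in J_j$,
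$$\mathcal DF=W(t)f_j+w_j,\qquad f_j:=\int_0^{t_j}W(-s)F(s)\,ds,\qquad w_j:=\mathcal D(1_{J_j}F).$$
Apply (3.5) to $\partial_xF$, then use Cauchy–Schwarz in $x$ and interpolation. This gives
$$\|f_j\|_{H^2}\le CM^{1/2}\|F\|_{L_t^2H_x^1}\le CM^{1/2}\|F\|_{L^2_{t,x}}^{1/2}\|F\|_Z^{1/2}.$$
By (3.4), the functions $W(t)f_j$ contribute the first term of the estimate.

Also by (3.4), $\|w_j\|_Y\le C\nu^{-1/2}\|1_{J_j}F\|_Z$. For each of the three norms defining $Y$, the squared norm of a sum of functions with disjoint time supports is at most the sum of their squared norms. Therefore
$$\Big\|\sum_j1_{J_j}w_j\Big\|_Y\le C\nu^{-1/2}\|F\|_Z.\qquad\square$$

## 4. An Estimate for Finite Differences

**4.1.** Replacing $u(t,x)$ by $u(t,x+G'(0)t)$ removes the linear term of $G$ and merely translates $\Sigma$. The constant term of $G$ plays no role. So we assume from now on that
$$G(z)=\sum_{m\ge2}g_mz^m.$$

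In Sections 4 and 5, the data $u,S,\Sigma,A$ are as in Theorem 1.1, and (1.3) holds. A *$\rho$-cell* is an interval $[l\rho,(l+1)\rho)$ with $l\in\mathbb Z$.

**Theorem 4.1.** *There is $\varepsilon_*=\varepsilon_*(G,T,R)>0$ such that the following holds when $\varepsilon\le\varepsilon_*$. Let $0<\rho\le r\le1$. Let $S',\Sigma'$ be unions of $\rho$-cells, each of measure at most $4A$, and suppose that*
$$\|u_{xx}(0)\|_{(S')^c}+\|u_{xx}(T)\|_{(\Sigma')^c}\le\varepsilon'.$$
*Then for all $n\ge1$ and $0<h\le r/n$*
$$\|\Delta_h^nu\|_Y\le C^n\Big(\varepsilon'+\Big(\frac{A^2r^3}{\rho^2}\Big)^n\Big). \tag{4.1}$$

The constant $C$ is independent of $n$, although $u$ is only assumed to lie in $H^3$.

**4.2.** We first treat the linear equations satisfied by the differences. For $|y|\le1$ set
$$a_y:=\sum_{m\ge2}g_m\sum_{i=1}^mu^{i-1}(\tau_yu)^{m-i}.$$
Since $G$ is entire and $H^3$ is an algebra, equation (1.1) gives
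$$\sup_t\big(\|a_y\|_{H^3}+\|\partial_ta_y\|\big)\le C,\qquad|a_y|\le C\big(|u|+|\tau_yu|\big). \tag{4.2}$$

**Lemma 4.2.** *Let $\varepsilon\le\delta\le1$. There is a smooth $\psi:\mathbb R\to[0,1]$, with its first three derivatives bounded by an absolute constant, such that*
$$|\operatorname{supp}(1-\psi)|\le CA\delta^{-4},\qquad\sup_t\|\psi a_y(t)\|\le C\delta\quad(|y|\le1).$$

**Proof.** Let $\Omega$ be the union of the intervals $[l,l+1]$, $l\in\mathbb Z$, on which $\max|u(0)|>\delta A^{-1/2}$. The sum of the squares of these maxima is at most $C\|u(0)\|_{H^1}^2$. So there are at most $CA\delta^{-2}$ such intervals. By (1.3),
$$\|u(0)\|_{\Omega^c}^2\le\varepsilon^2+|S|\delta^2/A\le2\delta^2.$$

Mollifying an indicator function, we find $\psi$ that vanishes on $\Omega$, equals $1$ at distance at least $\delta^{-2}$ from $\Omega$, and satisfies $|\psi^{(j)}|\le C\delta^2$ for $j=1,2,3$. This gives the bound on the support of $1-\psi$.

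Put $\varphi:=\psi^2$ and $K(z):=\int_0^zsG'(s)\,ds$. Integration by parts yields Kato's identity
$$\frac d{dt}\int\varphi u^2\,dx=\int\big(-3\varphi'u_x^2+\varphi'''u^2+2\varphi'K(u)\big)\,dx.$$
The right side is at most $C\delta^2$, so $\|\psi u(t)\|\le C\delta$. Since $|\tau_{-y}\psi-\psi|\le C\delta^2$, also $\|\psi\tau_yu(t)\|\le C\delta$. It remains to apply (4.2). $\square$

**Proposition 4.3.** *There is $\varepsilon_*=\varepsilon_*(G,T,R)>0$ such that the following holds when $\varepsilon\le\varepsilon_*$. Let $|y|\le1$, $B\ge A$, and $|E_0|,|E_1|\le B$. If $v\in\mathcal X$ and $F:=\mathcal Lv+\partial_x(a_yv)$, then*
$$\|v\|_Y\le C\big(\|v_{xx}(0)\|_{E_0^c}+\|v_{xx}(T)\|_{E_1^c}+\|F\|_Z+B^2[v]\big).$$

**Proof.** Let $b$ satisfy $\sup_t(\|b\|_{H^3}+\|b_t\|)\le C$ and $\sup_t\|b\|\le C\delta$, where $\delta\le1$. Then
$$\sup_t\|b\|_{H^2}\le C\delta^{1/3},\qquad\|b\|_{L_x^2L_t^\infty}^2\le\|b(0)\|^2+2\|b\|_{L^2_{t,x}}\|b_t\|_{L^2_{t,x}}\le C\delta.$$
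Expand the first three derivatives of $bv$. The term $b_{xxx}v$ has $L^2_{t,x}$ norm at most $C[v]$. We estimate all other terms as in Lemma 3.3 and obtain
$$\|\partial_x(bv)\|_Z\le C\delta^{1/3}\|v\|_Y+C[v],\qquad\|\partial_x(bv)\|_{L^2_{t,x}}\le C[v]. \tag{4.3}$$

Take $\psi$ from Lemma 4.2. To $b=\psi a_y$ we apply (4.3) and (3.4). To $b=(1-\psi)a_y$ we apply (4.3), with $1$ in place of $\delta$, and Lemma 3.4. The result is
$$\|\mathcal D\partial_x(a_yv)\|_Y\le C\big(\delta^{1/3}+\nu^{-1/2}\big)\|v\|_Y+C[v]+C\nu\delta^{-2}\big(A[v]\,\|v\|_Y\big)^{1/2}.$$
Given $\eta>0$, choose $\delta$ small and $\nu$ large, and apply the arithmetic-geometric mean inequality to the last term. For $\varepsilon\le\delta$ this gives
$$\|\mathcal D\partial_x(a_yv)\|_Y\le\eta\|v\|_Y+C_\eta A[v]. \tag{4.4}$$

Write $v=W(t)v(0)+w$, where $w:=\mathcal DF-\mathcal D\partial_x(a_yv)$. We apply Lemma 3.2 to $f=v_{xx}(0)$ and the sets $E_0,E_1$. Here $W(T)f=v_{xx}(T)-w_{xx}(T)$ and $\|P_Nf\|\le N[v]$. Using also (3.4), we find
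$$\|v\|_Y\le C_0\big(\|v_{xx}(0)\|_{E_0^c}+\|v_{xx}(T)\|_{E_1^c}+B^2[v]+\|w\|_Y\big),$$
where $C_0$ depends only on $T$. Fix $\eta=1/(2C_0)$ and let $\varepsilon_*$ be the corresponding $\delta$. Estimate $w$ by (3.4) and (4.4). Since $A\le B^2$ and $\|v\|_Y<\infty$, the claim follows by absorption. $\square$

**4.3. Proof of Theorem 4.1.** The Leibniz rule for differences reads
$$\Delta_h^j(u^m)=\sum_{j_1+\dots+j_m=j}\frac{j!}{j_1!\cdots j_m!}\prod_{i=1}^m\tau_{(j_1+\dots+j_{i-1})h}\,\Delta_h^{j_i}u.$$
Let $1\le j\le n$. After multiplication by $g_m$ and summation over $m$, the terms with exactly one positive $j_i$ add up to $a_{jh}\Delta_h^ju$. Let $\sum'$ denote summation over the other multi-indices, and put $x_j:=\|\Delta_h^ju\|_Y/j!$ for $j\ge0$. By (1.1) and Lemma 3.3, the function $v=\Delta_h^ju\in\mathcal X$ satisfies
$$\|\mathcal Lv+\partial_x(a_{jh}v)\|_Z\le j!\sum_{m\ge2}|g_m|C^m{\sum}'x_{j_1}\cdots x_{j_m}.$$

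Set $E_0:=S'+[-r,0]$ and $E_1:=\Sigma'+[-r,0]$. Both sets have measure at most $B:=8Ar/\rho$. Since $jh\le r$,
$$\|v_{xx}(0)\|_{E_0^c}+\|v_{xx}(T)\|_{E_1^c}\le2^j\varepsilon'.$$
Moreover, $[v]\le h\|\Delta_h^{j-1}u\|_Y$. Proposition 4.3 therefore gives
$$x_j\le C\Big(\frac{2^j\varepsilon'}{j!}+B^2hx_{j-1}+\sum_{m\ge2}|g_m|C^m{\sum}'x_{j_1}\cdots x_{j_m}\Big). \tag{4.5}$$

For $z>0$ let $y_l:=\sum_{j=1}^lx_jz^j$, with $y_0=0$. In $\sum'$ at least two indices are positive, so all indices are less than $j$. Hence, if $y_{l-1}\le1$,
$$\sum_{j=1}^lz^j{\sum}'x_{j_1}\cdots x_{j_m}\le\sum_{i=2}^m\binom mi x_0^{m-i}y_{l-1}^i\le(x_0+1)^my_{l-1}^2.$$
Recall that $x_0\le C$ and that $G$ is entire. So (4.5) yields a constant $D=D(G,T,R)\ge1$ such that, whenever $l\le n$ and $y_{l-1}\le1$,
$$y_l\le D\Big(\varepsilon'\sum_{j=1}^n\frac{(2z)^j}{j!}+B^2hz+y_{l-1}^2\Big). \tag{4.6}$$

Choose
$$q:=8e^2D^2\big((\varepsilon')^{1/n}+B^2r\big),\qquad z:=n/q.$$
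Suppose first that $q\le1$. Then
$$\varepsilon'\sum_{j=1}^n\frac{(2z)^j}{j!}\le\varepsilon'q^{-n}e^{2n}\le\frac1{8D^2},\qquad B^2hz\le\frac{B^2r}q\le\frac1{8D^2}.$$
By induction, (4.6) gives $y_l\le1/(2D)$ for all $l\le n$. In particular,
$$\|\Delta_h^nu\|_Y\le n!\,z^{-n}\le q^n.$$
If $q>1$, then trivially $\|\Delta_h^nu\|_Y\le2^n\|u\|_Y\le(Cq)^n$. Since $B^2r=64A^2r^3/\rho^2$, both cases give (4.1). $\square$

## 5. Proof of Theorem 1.1: Inequality (1.4)

Let $\Lambda=\Lambda(G,T,R)$ be a large number. The requirements on it will involve only constants $C_1,C_2$ that do not depend on $\Lambda$.

We may assume that $\varepsilon\le cA^{-48}$ for a small $c$. Indeed, otherwise $A^{3/2}\varepsilon^\gamma$ is bounded below whenever $\gamma\le1/32$, and (1.4) follows from $\|u(0)\|\le R$. In particular, we assume that $\varepsilon\le\varepsilon_*$ and $k:=\ln(1/\varepsilon)>3\Lambda$. Define
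$$L_j:=\frac k3\Big(\frac34\Big)^j,\qquad\rho_j:=A^{-2}e^{-L_j},$$
and let $J$ be the first index with $L_J\le\Lambda$. Then $L_J>3\Lambda/4$.

**5.1.** We shall construct unions $S_j,\Sigma_j$ of $\rho_j$-cells and numbers $\varepsilon_j\ge\varepsilon$, for $0\le j\le J$, such that
$$|S_j|,|\Sigma_j|\le2A\prod_{i<j}(1-L_i^{-1})^{-1},\qquad\|u_{xx}(0)\|_{S_j^c}+\|u_{xx}(T)\|_{\Sigma_j^c}\le\varepsilon_j. \tag{5.1}$$
Since $\sum_{i<J}L_i^{-1}\le4/\Lambda$, all these measures are at most $4A$ when $\Lambda$ is large.

Let $S_0$ be the union of the $\rho_0$-cells $I$ with $|I\cap S|>|I|/2$. Then $|S_0|\le2A$. On any other cell $I$, let $p$ be the quadratic Taylor polynomial of $f:=u(0)$ at the left endpoint. We have
$$\|f-p\|_I\le\rho_0^3\|f'''\|_I,\qquad\|f''-p''\|_I\le\rho_0\|f'''\|_I.$$
By scaling and (3.1), $\|p''\|_I\le C\rho_0^{-2}\|p\|_{I\setminus S}$. Summing squares over these cells, we get
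$$\|f''\|_{S_0^c}\le C(\rho_0^{-2}\varepsilon+\rho_0R)\le CA^4\varepsilon^{1/3}\le\tfrac12\varepsilon^{1/4}.$$
Define $\Sigma_0$ in the same way. Then (5.1) holds for $j=0$ with $\varepsilon_0:=\varepsilon^{1/4}$.

**5.2.** Suppose that (5.1) holds for some $j<J$. Let $S_{j+1}$ be the union of the $\rho_{j+1}$-cells $I$ with
$$|I\cap S_j|>(1-L_j^{-1})|I|,$$
and define $\Sigma_{j+1}$ likewise. The bounds on the measures in (5.1) follow at once.

Set $n_j:=\lceil4k/L_j\rceil\le5k/L_j$. By the choice of scales,
$$\Big(\frac{A^2\rho_{j+1}^3}{\rho_j^2}\Big)^{n_j}=e^{-n_jL_j/4}\le\varepsilon\le\varepsilon_j.$$
Theorem 4.1, with $\rho=\rho_j$ and $r=\rho_{j+1}$, gives
$$\|\Delta_h^{n_j}u\|_Y\le2C^{n_j}\varepsilon_j,\qquad0<h\le\rho_{j+1}/n_j.$$
Apply (3.3) to $u_{xx}(0)$ with $U=S_{j+1}^c$, $E=S_j^c$ and $\theta=1/L_j$, and similarly to $u_{xx}(T)$. We obtain (5.1) for $j+1$ with
$$\varepsilon_{j+1}:=(C_1L_j)^{n_j}\varepsilon_j,\qquad C_1=C_1(G,T,R)\ge1.$$

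The numbers $L_j$, $j<J$, exceed $\Lambda$ and form a geometric progression. Therefore, for large $\Lambda$,
$$\ln\frac{\varepsilon_J}{\varepsilon_0}\le5k\sum_{j<J}\frac{\ln(C_1L_j)}{L_j}\le\frac k8.$$
Thus $\varepsilon_J\le\varepsilon^{1/8}$.

**5.3.** Put $\rho:=\rho_J$, so that $e^{-\Lambda}\le A^2\rho\le e^{-3\Lambda/4}$. Theorem 4.1 with $r=\rho$ shows that $f=u(0)$ satisfies
$$\|\Delta_h^nf\|\le C^n\big(\varepsilon^{1/8}+e^{-3n\Lambda/4}\big)\qquad\text{for all }n\ge1,\ 0<h\le\rho/n.$$
Let $I$ be an interval of length $\rho$, and let $E\subset I$ satisfy $|E|\ge\rho/2$. Suppose that $\|f\|_E\le\mu$, where $\mu\ge\varepsilon^{1/8}$. By (3.3),
$$\|f\|_I\le C_2^n\big(\mu+e^{-3n\Lambda/4}\big),\qquad n\ge1,$$
with $C_2=C_2(G,T,R)\ge1$. We require $\Lambda\ge3\ln C_2$. If $\mu<1$, the choice $n=\lceil4\ln(1/\mu)/(3\Lambda)\rceil$ gives
$$\|f\|_I\le C_3\mu^{1/2},\qquad C_3:=\max\{2C_2,R\}. \tag{5.2}$$
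For $\mu\ge1$ this inequality is trivial.

Consider the intervals $I_l:=[l\rho/2,\,l\rho/2+\rho]$, $l\in\mathbb Z$. At most $M:=\lceil4A/\rho\rceil\le CA^3$ of them satisfy $|I_l\cap S|>\rho/2$. On each of the others, (5.2) applies with $E=I_l\setminus S$ and $\mu=\varepsilon^{1/8}$.

Consecutive intervals overlap in half their length. So we can reach any $I_l$ by at most $M$ further applications of (5.2). It follows that
$$\|f\|_{I_l}\le C_3^2\,\varepsilon^{2^{-M-4}},\qquad l\in\mathbb Z.$$
Next,
$$\sup_{I_l}|f|^2\le\rho^{-1}\|f\|_{I_l}^2+2R\|f\|_{I_l}\le CA^2\varepsilon^{2^{-M-4}}.$$
Finally, by (1.3),
$$\|f\|\le\varepsilon+A^{1/2}\sup|f|\le CA^{3/2}\varepsilon^{2^{-M-5}}.$$
Since $M\le CA^3$, this proves (1.4). $\square$

## 6. Proof of Theorem 1.1: Inequality (1.2)

**6.1.** We first prove the linear inequality
$$\|f\|\le K_A\big(\|f\|_{S^c}+\|W(T)f\|_{\Sigma^c}\big),\qquad K_A:=\exp\big(e^{CA^3}\big), \tag{6.1}$$
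for all real $f\in L^2$, with no bound on derivatives.

Let $\|f\|=1$, and suppose that the sum in parentheses is at most $\varepsilon>0$. It suffices to show that $\varepsilon\ge1/K_A$. We may assume that $\varepsilon$ is less than a small constant.

Apply Lemma 3.2 to $\Delta_h^4f$ and the sets $\bigcup_{i=0}^4(S-ih)$ and $\bigcup_{i=0}^4(\Sigma-ih)$. With $N=25C_TA^2$ we get
$$\|\Delta_h^4f\|\le32\varepsilon+2(Nh)^4,\qquad h>0.$$
Put $\lambda_0:=N\varepsilon^{-1/4}$. By (3.2),
$$\|f-P_\lambda f\|\le C(N/\lambda)^4,\qquad0<\lambda\le\lambda_0.$$
Hence $f_1:=P_{\lambda_0}f$ satisfies $\|f-f_1\|\le C\varepsilon$. Summation over dyadic frequency ranges gives $\|f_1\|_{H^3}\le CN^3$.

Now apply (1.4), with $G=0$ and $R=1$, to the solution $W(t)f_1/(CN^3)$. This yields
$$\tfrac12\le\|f_1\|\le CN^3A^{3/2}(C\varepsilon)^\gamma.$$
Therefore $\ln(1/\varepsilon)\le C\gamma^{-1}(1+\ln A)$, and (6.1) follows.

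**6.2.** Return to the solution $u$. Put $\sigma:=\|u(0)\|$, and let $\varepsilon>0$ be any upper bound for $\|u(0)\|_{S^c}+\|u(T)\|_{\Sigma^c}$. Recall that $\|u(t)\|=\sigma$ and $G'(0)=0$. The interpolation inequality $\|u_x\|_{L^\infty}\le C\|u\|^{1/2}\|u\|_{H^3}^{1/2}$ gives
$$\|\partial_xG(u(t))\|\le C\|u(t)\|\,\|u_x(t)\|_{L^\infty}\le C\sigma^{3/2}.$$
By Duhamel's formula, $\|u(T)-W(T)u(0)\|\le C_4\sigma^{3/2}$. So (6.1) implies
$$\sigma\le K_A\big(\varepsilon+C_4\sigma^{3/2}\big).$$

If $\sigma\le(2C_4K_A)^{-2}$, then $\sigma\le2K_A\varepsilon$, as required. Otherwise, either $\varepsilon>1$ or, by (1.4),
$$\varepsilon\ge\big(CA^{3/2}K_A^2\big)^{-1/\gamma}.$$
In both cases $\varepsilon\ge\exp(-e^{CA^3})$ for a larger $C$. Since $\sigma\le R$, inequality (1.2) follows after increasing $C$ once more. $\square$

## 7. Proofs of Corollaries 2.1–2.3

**7.1.** Suppose that the sets in Corollary 2.1 have finite measure at times $t_1<t_2$. Inequality (1.2) on $[t_1,t_2]$ gives $u(t_1)=0$. Conservation of the $L^2$ norm then gives $u\equiv0$. $\square$

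**7.2.** For each $A\ge1$ choose $S,\Sigma$ of measure at most $A$ such that
$$\|u(0)\|_{S^c}^2=\int_A^\infty(u_0^*)^2\,ds,\qquad\|u(T)\|_{\Sigma^c}^2=\int_A^\infty(u_T^*)^2\,ds.$$
Under the hypothesis of Corollary 2.2, the right side of (1.2) is $O\big(\exp(e^{CA^3}-e^{A^\beta})\big)$. This tends to $0$ as $A\to\infty$. $\square$

**7.3.** Let $E_t$ be the section of $E$ at time $t$. By Chebyshev's inequality,
$$|E_t|+|E_{t+T/2}|\le4A/T$$
for all $t$ in a subset of $[0,T/2]$ of measure at least $T/4$. For each such $t$, apply (1.2) on $[t,t+T/2]$ with $S=E_t$ and $\Sigma=E_{t+T/2}$. Squaring, integrating in $t$, and using $\|u(t)\|=\|u(0)\|$ proves Corollary 2.3. $\square$
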